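# One Cache Suffices for Biased Predecessor Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Fagerberg, Howat and Morin showed that predecessor queries drawn from a known distribution of entropy H can be answered in expected time O(log H) with space depending mildly on the universe size, and in expected time O(√H) with linear space. We derive all five of their static theorems, with sharper expected times, from one data structure and one application of Markov's inequality. The only data-structural result we cite for this is static perfect hashing. Separately, we show that the method gives the optimal trade-off between time, space and entropy. In particular, O(log H) time is impossible in linear space.

## 1. Known results and what is new

A set S ⊆ {0,…,U−1} of n ≥ 2 keys is to be stored so that we can find the predecessor in S of any query x. Queries follow a known distribution p, with entropy

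$$H=\sum_x p_x\lg(1/p_x).$$

Here lg = log₂. As in [BFHM], we also write log z = lg(z+2). The model is the word RAM with the usual arithmetic and with words of at least ℓ = ⌈lg U⌉ bits. Space is counted in words.

The best bounds in terms of H that I know of are the following. I know of no proof other than the original. See [NR] for a survey of predecessor search.

**Theorem 1** (Bose, Fagerberg, Howat and Morin [BFHM]). *For each row below there is a structure of the stated size that answers each query x in worst-case time O(f(lg(1/pₓ))) and has expected query time O(f(H)). The implied constants are absolute.*

| | Space | f(h) | Range |
|---|---|---|---|
| (A) | $O(n+U^\varepsilon)$ | $\log(h/\varepsilon)$ | ε > 0 |
| (B) | $O(n+2^{(\log U)^\varepsilon})$ | $(1/\varepsilon)\log h$ | 0 < ε < 1 |
| (C) | $O(n)$ | $1+\sqrt h$ | |

The expected bounds are Theorems 1, 2 and 4 of [BFHM]. The individual bounds in (B) and (C), with p proportional to given weights, are their Theorems 3 and 5. Their entropy is defined with log in place of lg, so it is at least max{H,1}, and the form above implies theirs.

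The original proof uses two constructions.

- For (A) and (B), a hash table of likely queries is placed in front of a y-fast trie [W]. Each row has its own calculation using Jensen's inequality.
- For (C), the proof passes to the distribution of answers and divides the keys into groups of doubly exponential sizes. It builds a Beame–Fich structure [BF] on each group, searches the groups in turn, certifies candidate answers with successor pointers, and sums the costs over the groups. The Beame–Fich structure in turn rests on fusion trees and exponential search trees.

We keep only the hash table, which we call the *cache*, and prove one stronger statement. Throughout, let

$$t=\min\{\log\log U,\ \sqrt{\log n}\}.$$

**Theorem 2.** *For every real b > 0 there is a structure of size O(n+2ᵇ) that answers x in time O(1) if pₓ ≥ 2⁻ᵇ, and in time O(t) otherwise. Its expected query time is*

$$O\bigl(1+t\cdot\min\{1,H/b\}\bigr).$$

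The contributions are as follows.

1. **One construction.** The three rows are three values of b. The cache is from [BFHM]; the new observation is that it makes their entire second construction unnecessary for Theorem 1.
2. **One estimate, which is sharper.** We bound only the probability of a cache miss. This gives *constant* expected time in (A) whenever H ≤ ε lg U / log log U, and in (C) whenever H ≤ √(log n).
3. **Fewer prerequisites.** No Beame–Fich structure, fusion tree or exponential search tree is needed. If classical unbiased search may be cited, as it is in [BFHM], then Section 2 is the whole proof. Section 3 proves the unbiased bound we need directly from hashing.
4. **Optimality.** Section 4 shows that a cache in front of an optimal unbiased structure is optimal for every space and entropy bound. This answers the first open question of [BFHM], and the third for input entropy. It is not used in proving Theorems 1 and 2.

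The hierarchy of [BFHM] also yields bounds in terms of the *answers*, including a self-adjusting working-set bound (their Theorem 6). I do not reprove those.

## 2. The proof

We use two classical tools, neither of which involves a query distribution.

**Perfect hashing** [FKS]. Any m keys of O(ℓ) bits, each with O(1) words of data, can be stored in a dictionary of size O(m) with worst-case lookup time O(1).

**Lemma 3.** *Predecessor queries can be answered in worst-case time O(t) with space O(n).*

Lemma 3 is proved in Section 3.

**Proof of Theorem 2.** At most 2ᵇ queries have pₓ ≥ 2⁻ᵇ. Store them in a dictionary together with their answers, and answer all other queries by Lemma 3. For a random query X, the nonnegative variable lg(1/p_X) has mean H. By Markov's inequality,

$$\Pr[X\text{ is not in the dictionary}]=\Pr[\lg(1/p_X)>b]\le\min\{1,H/b\}.\qquad∎$$

**Proof of Theorem 1.** In rows (A), (B) and (C) respectively, take

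$$b=\varepsilon\lg U,\qquad b=(\log U)^\varepsilon,\qquad b=\log n.$$

This gives the stated space. It also gives t = O(f(b)), since f(b) is respectively

$$\log\lg U,\qquad \tfrac1\varepsilon\log\bigl((\log U)^\varepsilon\bigr)\ge\log\log U,\qquad 1+\sqrt{\log n}.$$

Each f is increasing, concave and at least 1 on [0,∞). A query outside the cache has lg(1/pₓ) > b, which gives the individual bound. The expected bound follows from

$$f(b)\min\{1,H/b\}\le f(H),$$

which holds by monotonicity when H ≥ b and by concavity when H ≤ b. ∎

## 3. Unbiased search from hashing alone

The ideas in this section are classical. Sampling the keys and binary searching on prefixes are due to Willard [W]. Comparing packed fields by one subtraction appears in Fredman and Willard [FW]. Andersson [A] combined key shortening with packed B-trees. We arrange these ideas so that one trie gives both terms of t.

**Proof of Lemma 3.** It suffices to compute the *rank* of x, the number of keys at most x. The predecessor, strict or not, can then be read from a sorted array. Put

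$$k=\min\{\ell+1,\ 2^{\lceil\sqrt{\log n}\,\rceil}\},\qquad c=\lceil \ell/k\rceil .$$

Then 2 ≤ k = O(n) and lg k = O(t). View keys as strings of k digits of c bits each. Since k(c+1) = O(ℓ), arithmetic on k fields of c+1 bits takes constant time.

*Ranking a digit.* Given digits z₀ < ⋯ < z_{j−1} with j ≤ k, store

$$E=\sum_{i<j}2^{i(c+1)},\qquad Z=\sum_{i<j}z_i2^{i(c+1)}.$$

For a digit y, field i of (2ᶜ+y)E − Z holds 2ᶜ+y−zᵢ. This lies in [1, 2ᶜ⁺¹), and its top bit is set exactly when zᵢ ≤ y. Masking with 2ᶜE therefore leaves $\sum_{i<r}2^{c+i(c+1)}$, where r is the rank of y. One shared dictionary with k+1 entries converts this number to r. Hence a static B-tree with such nodes ranks a digit among d digits in time O(1+lg d/lg k) and space O(d).

*The trie.* Let R consist of every k-th key of S, starting with the first. The trie of R has at most 1+k⌈n/k⌉ = O(n) nodes. Put all its nodes, that is, all prefixes of keys of R together with their lengths, in a dictionary.

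With each leaf, store its rank in R. With each internal node v having d children, store a B-tree on the d child digits. These digits leave d+1 gaps, some possibly empty. All queries that leave the trie at v through the same gap have the same rank in R, so store that rank for each gap. The total space is O(n).

*The query.* There are three steps.

1. Find the longest prefix v of x in the trie, by binary search on its length.
2. If v = x, read its rank in R. Otherwise rank the next digit of x in the B-tree of v. This identifies the gap, and so gives the rank of x in R.
3. Binary search the at most k relevant consecutive keys of S.

Steps 1 and 3 take time O(lg k). So does step 2. Indeed, if k = ℓ+1, then c = 1 and d ≤ 2. Otherwise lg d ≤ lg n ≤ (lg k)². ∎

This completes the proof of Theorems 1 and 2.

## 4. A cache is optimal

In this section U = 2ʷ and words have w bits. For s ≥ n, put a = log(s/n) + log w and

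$$T(s)=1+\min\left\{\frac{\log n}{\log w},\ \ \log\frac{w-\lg n}{a},\ \ \frac{\log\frac wa}{\log\left(\frac a{\log n}\log\frac wa\right)},\ \ \frac{\log\frac wa}{\log\left(\log\frac wa\big/\log\frac{\log n}a\right)}\right\}.$$

We use the following results of Pătraşcu and Thorup on unbiased predecessor search.

- Worst-case time O(T(s)) is achievable in space O(s) [PT1].
- With s cells, worst-case time Ω(T(s)) is necessary in the cell-probe model [PT1], even for randomized queries with error probability at most 1/3 [PT2].

Every query is charged at least one unit of time. Multiplying s by O(w) changes a, and hence T(s), by at most a constant factor.

**Theorem 4.** *Let s ≥ n and h ≥ 0. The best expected query time that can be guaranteed in space O(s), over all n-sets S and all known distributions of entropy at most h, is*

$$\Theta\bigl(1+T(s)\min\{1,h/\lg s\}\bigr).$$

*The lower bound holds in the cell-probe model. The query algorithm may be randomized with zero error and may depend on n, w, s and h. It learns about S and p only through memory.*

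The lower bound rests on the fact that a small memory which works well on a large sample of queries must work well on the distribution being sampled. This is the Occam's razor argument of learning theory [BEHW]. We combine it with the minimax theorem and Newman's sampling argument [N].

**Proof.** For the upper bound, repeat the proof of Theorem 2 with b = lg s, using [PT1] in place of Lemma 3.

For the lower bound, absorb the constant in O(s) into s. Suppose that s cells suffice for an expected number of probes at most τ, where τ ≥ 1. Put m = 50sw.

The claimed bound is Θ(1) in each of the following cases:

- h < 2, because T(s) = O(lg s);
- s < w, by the first term of the minimum;
- m > 2ʷ, by the second term.

So assume h ≥ 2, s ≥ w and m ≤ 2ʷ. Then lg m = O(lg s). Set

$$\alpha=\min\{1,h/(2\lg m)\},\qquad K=10\tau/\alpha .$$

Fix S. For each of the 2ˢʷ possible memory contents M, let g(M,x) ∈ [0,1] be the probability that the query algorithm, run on M, returns the predecessor of x in S within K probes.

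*Step 1: for every distribution ν on at most m queries, some M has* $\mathbb E_{x\sim\nu}\,g(M,x)\ge0.9$.

Let p draw from ν with probability α and return 0 otherwise. Its entropy is at most 1+α lg m ≤ h. The memory built for (S,p) therefore uses at most τ/α expected probes under ν. Markov's inequality gives the claim.

*Step 2: for every distribution μ on the universe, some M has* $\mathbb E_{x\sim\mu}\,g(M,x)\ge0.8$.

Suppose not. Let ν be the empirical distribution of m independent samples from μ. By Hoeffding's inequality, a fixed M has $\mathbb E_{x\sim\nu}\,g(M,x)\ge0.9$ with probability at most $e^{-m/50}=e^{-sw}$. Since $2^{sw}e^{-sw}<1$, some ν admits no such M. This contradicts Step 1.

*Step 3: an unbiased structure.*

By Step 2 and the minimax theorem, there is a distribution on memories with $\mathbb E_M\,g(M,x)\ge0.8$ for every x. Draw 50w memories independently from it. For a fixed x, Hoeffding's inequality shows that their average value of g is below 0.7 with probability at most e⁻ʷ. Since 2ʷe⁻ʷ < 1, some choice of memories has average at least 0.7 for every x.

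Store these memories side by side, in m cells. To answer a query, choose one uniformly at random and run the original algorithm on it for at most K probes. This query algorithm does not depend on S, and it errs with probability at most 0.3 on every query. Hence K = Ω(T(m)) = Ω(T(s)), and

$$\tau=\alpha K/10=\Omega\bigl(T(s)\min\{1,h/\lg s\}\bigr).\qquad∎$$

**Corollary 5.** *No linear-space structure guarantees expected time $o(\sqrt{H/\log H})$ for all universe sizes. In particular, O(log H) time is impossible in linear space, and the exponent 1/2 in (C) is optimal.*

**Proof.** Take s = n, h = lg n and $\lg w=\lceil\sqrt{\lg n\,\lg\lg n}\,\rceil$. Then a = Θ(log w). The first term of the minimum defining T is $\Theta(\sqrt{\log n/\log\log n})$. The other three are Ω(log w / log log n), which is the same order. Theorem 4 now gives expected time $\Omega(\sqrt{h/\log h})$ on some distribution of entropy at most h. ∎

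## References

[A] A. Andersson. Sublogarithmic searching without multiplications. *FOCS*, 1995.

[BEHW] A. Blumer, A. Ehrenfeucht, D. Haussler and M. K. Warmuth. Occam's razor. *Information Processing Letters* 24, 1987.

[BF] P. Beame and F. E. Fich. Optimal bounds for the predecessor problem and related problems. *Journal of Computer and System Sciences* 65, 2002.

[BFHM] P. Bose, R. Fagerberg, J. Howat and P. Morin. Biased predecessor search. *Algorithmica*, 2016. doi:10.1007/s00453-016-0146-7; arXiv:1707.01182.

[FKS] M. L. Fredman, J. Komlós and E. Szemerédi. Storing a sparse table with O(1) worst case access time. *Journal of the ACM* 31, 1984.

[FW] M. L. Fredman and D. E. Willard. Surpassing the information theoretic bound with fusion trees. *Journal of Computer and System Sciences* 47, 1993.

[N] I. Newman. Private vs. common random bits in communication complexity. *Information Processing Letters* 39, 1991.

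[NR] G. Navarro and J. Rojas-Ledesma. Predecessor search. *ACM Computing Surveys* 53, 2020.

[PT1] M. Pătraşcu and M. Thorup. Time-space trade-offs for predecessor search. *STOC*, 2006. arXiv:cs/0603043.

[PT2] M. Pătraşcu and M. Thorup. Randomization does not help searching predecessors. *SODA*, 2007, 555–564.

[W] D. E. Willard. Log-logarithmic worst-case range queries are possible in space Θ(N). *Information Processing Letters* 17, 1983.
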